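# All-order double logarithms in the irreducible background to exclusive $H\to b\bar b$ production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

The signal-to-background ratio for $pp\to p+(H\to b\bar b)+p$ is ultimately limited by mass-suppressed QCD $b\bar b$ production from a colour-singlet, $J_z=0$ pair of gluons. This amplitude contains large non-Sudakov double logarithms, which have been calculated only at one loop. We sum them to all orders, in closed form and with full colour dependence. The terms beyond one loop add about 10% of the Born amplitude, and they substantially reduce the sensitivity to the scale of the coupling. Combined with the known one-loop result, they give a background $K$ factor of at most 0.6–0.8, in place of the value 1.5 originally assumed. Single logarithms beyond one loop are not included. We also find a three-loop term that is absent from the published resummations for $\gamma\gamma\to b\bar b$.

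## 1 Introduction

The exclusive process $pp\to p+H+p$, where a + sign denotes a rapidity gap, offers a clean way to observe $H\to b\bar b$. De Roeck, Khoze, Martin, Orava and Ryskin [1] estimated $S/B\simeq3$ for a missing-mass resolution of 1 GeV. The virtual corrections to the backgrounds were unknown, so they assigned to them the $K$ factor of the signal, $K_H\simeq1.5$.

Three of their four main backgrounds can be reduced by better tagging or by cuts. These are misidentified gluon jets, the $|J_z|=2$ admixture and unresolved $b\bar bg$ events. The fourth is the $J_z=0$ subprocess $gg^{PP}\to b\bar b$, where $PP$ denotes the colour-singlet, parity-even state. Its amplitude is proportional to the quark mass $m$, and it has the same colour and helicities as the signal.

This irreducible background is also the hardest to calculate. Soft *quark* exchange generates a series in

$$x=\frac{\alpha_S}{4\pi}L^2,\qquad L=\ln\frac{s}{m^2},\tag{1}$$

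which is not contained in the Sudakov factors. Here $\sqrt s$ is the $b\bar b$ mass, and $x\simeq0.55$ at the Higgs peak. Khoze, Ryskin and Stirling [2] found that these logarithms left the background uncertain by an order of magnitude. Shuvaev, Khoze, Martin and Ryskin [3] then calculated the complete one-loop correction, and found that it roughly halves the cross section. To our knowledge this is still the best prediction. However, its double-logarithmic (DL) term is modest only because of a cancellation, $(-\frac43-3+\frac{10}3)x=-x$. One loop therefore tells us little about the size of the higher orders.

Here we sum the whole DL series. We write the amplitude as $\mathcal M=Z\,\mathcal M_0F$, where $\mathcal M_0$ is the Born term and $Z$ is the Sudakov factor of the four external partons. To DL accuracy $Z$ is the same as for the signal. We find

$$\boxed{F=1-C_Fx\,g(z)-C_Ax\,g(-z)+z\left[g(z/2)+g(-z/2)\right]}\tag{2}$$

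where $z=(C_A-C_F)x$, $C_F=4/3$, $C_A=3$ and

$$g(z)=2\int_0^1\!d\xi\int_0^{1-\xi}\!d\eta\;e^{2z\xi\eta}=\sum_{n\ge0}g_nz^n,\qquad g_n=\frac{2^{n+1}n!}{(2n+2)!}.\tag{3}$$

Table 1 shows the effect. As the scale of the coupling is varied from $M_H$ to $m$, the one-loop $F^2$ changes by a factor of ten, and the resummed $F^2$ by a factor of three.

| scale | $\alpha_S$ | $x$ | $F$, 1 loop | $F$, 2 loops | $F$, all orders | $F^2$, 1 loop | $F^2$, all orders |
|---|---|---|---|---|---|---|---|
| $M_H$ | 0.113 | 0.41 | 0.59 | 0.668 | 0.653 | 0.35 | 0.43 |
| $\sqrt{mM_H}$ | 0.15 | 0.55 | 0.45 | 0.590 | 0.555 | 0.20 | 0.31 |
| $m$ | 0.22 | 0.81 | 0.19 | 0.494 | 0.385 | 0.036 | 0.15 |

*Table 1: The form factor (2) for $\sqrt s=M_H=125$ GeV, with $m=4.2$ GeV as in [3].*

The soft-quark mechanism was identified in $\gamma\gamma\to b\bar b$ by Fadin, Khoze and Martin [4], who worked to two loops. Resummations for that process followed [5,6]. The function (3) is known from $H\to\gamma\gamma$ [7]. Liu and Penin [8] showed that $g(z)$ and $g(-z)$ govern amplitudes with just two coloured legs, both gluons or both quarks, and traced the effect to the change of colour charge along a fast line.

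Our amplitude has four coloured legs, and the soft quark can also join a gluon to a quark. This exchange has the largest weight, and the two-leg results do not describe it.

Section 2 gives the derivation of (2) and its consequences for $S/B$. In Section 3 we apply the same calculation to photon-photon fusion.

## 2 Exclusive $b\bar b$ production at $J_z=0$

### 2.1 The Born amplitude

Consider $g(k_1)\,g(k_2)\to b(p_3)\,\bar b(p_4)$, with $t=(p_3-k_1)^2$, $u=(p_3-k_2)^2$ and $s\sim|t|\sim|u|\gg m^2$. To form the $gg^{PP}$ state we give both gluons the same colour $a$ and the same real transverse polarisation $e$, and sum the amplitude over $a$ and $e$ [1]. These sums are implied below.

We use Feynman gauge, with quark-gluon vertex $ig_s\gamma^\mu T^a$, and write $\hat p=p_\mu\gamma^\mu$. The only Dirac algebra needed is

$$\hat e\hat e=-2,\qquad \hat e\,\hat p\,\hat e=2\hat p_\parallel,\qquad\gamma^\mu\hat p\,\hat q\,\gamma_\mu=4\,p\cdot q,\tag{4}$$

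where $p_\parallel$ is the projection of $p$ on the $(k_1,k_2)$ plane.

Since $(p_3-k_1)_\parallel=(t-m^2)(k_1-k_2)/s$, the momentum parts of the $t$- and $u$-channel quark propagators cancel. The mass terms leave

$$\mathcal M_0=N\left(\frac1t+\frac1u\right)=-N\frac{s}{tu},\qquad N=2g_s^2C_F\,m\,\bar u_3v_4.\tag{5}$$

### 2.2 Summary of the double-logarithmic contributions

A soft quark exchanged between two legs converts a fast quark into a gluon, or the reverse, on each of them. The hard subprocess therefore involves different partons from the external ones. For leg $i$ we define

$$\Delta_i=C_i(\text{parton in the hard subprocess})-C_i(\text{external parton}),\tag{6}$$

where $C$ is the quadratic Casimir. Thus $x\Delta_i=-z$ for an external gluon and $x\Delta_i=z$ for an external quark.

The six pairs of legs fall into three classes. We list their contributions to $F$ here and derive them in Section 2.3.

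- (i) Exchange between the two gluons, with hard subprocess $b\bar b\to b\bar b$, gives $-C_Fx\,g(z)$.
- (ii) Exchange between the $b$ and $\bar b$, with hard subprocess $gg^{PP}\to gg$, gives $-C_Ax\,g(-z)$.
- (iii) The four gluon-quark exchanges, with a hard Compton subprocess, together give $z[g(z/2)+g(-z/2)]$.

### 2.3 Determination of the individual contributions

#### 2.3.1 The one-loop weights

Take all momenta outgoing, so that $p_{1,2}=-k_{1,2}$, and let $s_{ij}=2p_i\cdot p_j$. The soft quark has momentum $\ell=\alpha p_i+\beta p_j+\ell_t$. We put

$$|\beta|=e^{-\xi L},\qquad|\alpha|=e^{-\eta L}.$$

The fast internal lines on legs $i$ and $j$ have virtualities of order $s|\beta|$ and $s|\alpha|$ respectively.

Any factor of $\ell$ in the numerator removes a logarithm. We therefore keep only the term $m$ in the numerator of the soft propagator, and neglect $m$ in the other numerators. Replacing $1/(\ell^2-m^2)$ by $-i\pi\delta(\ell^2-m^2)$, and adding the two allowed sign choices for $\alpha,\beta$, we obtain

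$$g_s^2\int\frac{d^4\ell}{(2\pi)^4}\frac{1}{(\ell^2-m^2)(2p_i\cdot\ell)(-2p_j\cdot\ell)}\simeq\frac{ix}{2s_{ij}}\,\langle1\rangle.\tag{7}$$

Here $\langle\dots\rangle=2\int d\xi\,d\eta\,(\dots)$ is the average over the triangle $\xi,\eta>0$, $\xi+\eta<1$, so that $\langle1\rangle=1$.

**(i) Gluon-gluon.** The colour factor is $T^cT^aT^aT^c=C_F^2$. The numerator is $\gamma^\mu\hat k_1\,\hat e\,m\,\hat e\,(-\hat k_2)\gamma_\mu=4ms$. The vertices, the propagator phases and the hard gluon contribute $-g_s^4/t$ to $i\mathcal M$. Using (7) and adding the crossed diagram gives

$$\mathcal M_{12}=-C_Fx\,\mathcal M_0.\tag{8}$$

**(ii) Quark-antiquark.** From (7),

$$\mathcal M_{34}=-\frac{xm}{2s}\,\bar u_3\gamma^\mu\gamma^\nu T^cT^dv_4\;G^{cd}_{\mu\nu},$$

where $G$ is the tree amplitude for $gg^{PP}\to g(p_3)g(p_4)$. By the Dirac equation only the physical polarisations $e'$ of these gluons contribute. For these, the standard helicity-conserving amplitude is

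$$G^{cd}_{\mu\nu}=-2g_s^2C_A\,s\left(\frac1t+\frac1u\right)\delta^{cd}\sum_{e'}e'_\mu e'_\nu .\tag{9}$$

Its sign is that of an attractive force, as it must be for a singlet. Using $\hat e'\hat e'=-2$, we find

$$\mathcal M_{34}=-C_Ax\,\mathcal M_0.\tag{10}$$

**(iii) Gluon-quark.** For the exchange between gluon 1 and the $b$ quark, (7) gives

$$\mathcal M_{13}=\frac{g_s^2xm}{2t}\,\bar u_3\,T^cT^a\gamma^\mu\hat e\,\hat k_1\,H_\mu^{ca}\,v_4,$$

where $-g_s^2H$ is the Compton amplitude,

$$H^{ca}_\mu=T^cT^a\frac{\gamma_\mu(\hat p_3-\hat k_1)\hat e}{t}-T^aT^c\frac{\hat e(\hat k_1+\hat k_2)\gamma_\mu}{s}+[T^c,T^a]\,\frac{2k_{2\mu}\hat e+2(e\cdot p_3)\gamma_\mu-e_\mu(\hat p_3+\hat k_2)}{u}.$$

The first term gives zero, because $\gamma^\mu\hat e\hat k_1\gamma_\mu=4e\cdot k_1=0$. The second gives $-4C_F^2$, by (4).

The third has colour factor $-C_FC_A/2$. Since $\hat k_1\hat p_3v_4=\hat k_1\hat k_2v_4$, its numerator is $4\hat k_2\hat k_1+4\hat k_1\hat k_2=4s$. Hence

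$$\mathcal M_{13}=-x\,\frac Nt\left(C_F+C_A\frac{s}{2u}\right).$$

Bose symmetry and charge conjugation give $\mathcal M_{24}=\mathcal M_{13}$, while $\mathcal M_{14}=\mathcal M_{23}$ follow from $t\leftrightarrow u$. Using both forms of (5), the sum is

$$\mathcal M_{13}+\mathcal M_{24}+\mathcal M_{14}+\mathcal M_{23}=2(C_A-C_F)x\,\mathcal M_0=2z\,\mathcal M_0.\tag{11}$$

Together, (8), (10) and (11) give $-(3C_F-C_A)x\,\mathcal M_0$. This agrees with the DL limit of the complete one-loop calculation, Eq. (25) of [3], whose overall sign is fixed by Eq. (6) of that paper.

#### 2.3.2 Only one soft quark contributes

By (7), each soft quark line joining two legs costs a power of $m/\sqrt s$. Each additional parton in one of the four jet directions costs the same power [9]. An amplitude linear in $m$ has room for only one such insertion.

Some wide-angle amplitudes nevertheless contain ladders of soft quarks. Bell, Böer, Feldmann and Horstmann [10] have explained when this happens. Let a leg consist of a leading-twist pair of partons, one of which carries a small momentum fraction $\zeta$. By conformal symmetry the non-local evolution kernel of the pair vanishes linearly as $\zeta\to0$. The exchange then iterates if the hard coefficient behaves as $1/\zeta^2$, but not if it behaves as $1/\zeta$.

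In our case the coefficient is a wide-angle tree amplitude with a single soft parton. A denominator vanishes with $\zeta$ only when this parton is attached directly to one of the other three legs. No diagram has two such denominators. The singularity is thus at most $1/\zeta$, and there are no ladders.

The soft parton must also be a quark, since the helicity-flip $q\to qg$ vertex vanishes when the gluon is soft. The higher-order double logarithms therefore come only from gluon corrections to the Born term and to the six exchanges above.

#### 2.3.3 Gluon corrections to all orders

The corrections to the Born term give $Z$. We denote the corrections to the exchange $(ij)$ by $Z\,W_{ij}(\xi,\eta)$, so that $\langle1\rangle$ in (7) is replaced by $\langle W_{ij}\rangle$.

We use the standard factorization of widely separated momentum regions, as applied to soft quarks in [9]. We then require independence of the factorization scale $\mu$. Such consistency conditions were used for soft-quark emission in [11], and the separation of two soft regions follows [12].

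Take $\xi>\eta$, so that the soft quark moves close to leg $i$ with energy of order $|\alpha|\sqrt s$. Gluons at the scale $m$ and below see only the external partons. They give the same factor as in $Z$ and cancel from $W_{ij}$. Five regions remain, each with a single scale $\mu_r$.

- (0) The hard subprocess has $\mu_0^2=s$.
- (1), (2) The conversions on legs $i$ and $j$ have $\mu_1^2=s|\beta|$ and $\mu_2^2=s|\alpha|$. Each of these collinear factors depends only on its own leg.
- (3) Gluons moving with the soft quark see all legs other than $i$ as one light-like source. Boost invariance then leaves only $\mu_3^2=s|\alpha\beta|$.
- (4) Wide-angle gluons with energy comparable to that of the soft quark cannot resolve its angle to leg $i$. They are independent of $\beta$, and $\mu_4^2=s\alpha^2$.

Thus $W_{ij}=\prod_rX_r$, where $X_r$ is the correction factor from region $r$. To DL accuracy the coupling does not run, and $X_r$ is a power series in $xy_r^2$ starting from 1, with $y_r=\ln(\mu^2/\mu_r^2)/L$. The five scales are related by

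$$y_3=y_1+y_2-y_0,\qquad y_4=2y_2-y_0.\tag{12}$$

The hard factor of any massless wide-angle amplitude is known [13]. To DL accuracy it is the tree amplitude multiplied by

$$\exp\Big[-\frac{\alpha_S}{8\pi}\sum_kC_k\ln^2\frac{s}{\mu^2}\Big],$$

whatever the colour state. The factor $X_0$ is the ratio of this exponential for the internal partons to the one in $Z$, so

$$X_0=\exp(xc_0y_0^2),\qquad c_0=-\tfrac12(\Delta_i+\Delta_j).\tag{13}$$

The factors $X_{0,1,2}$ are numbers, but $X_3$ and $X_4$ could be colour matrices. Independence of $\mu$ requires $X_3^{-1}X_3'+X_4'X_4^{-1}$ to be proportional to the unit matrix. The first term vanishes at $y_3=0$. Hence the second term is proportional to the unit matrix, and then so is the first. All five factors may therefore be treated as numbers.

Let $f_r=\ln X_r$. A change of $\mu$ shifts all the $y_r$ equally, so

$$f_0'(y_0)+f_1'(y_1)+f_2'(y_2)+f_3'(y_1+y_2-y_0)+f_4'(2y_2-y_0)=0\tag{14}$$

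for independent $y_0,y_1,y_2$. Applying $\partial_1\partial_2$ gives $f_3'''=0$. Applying $\partial_1^2$, $\partial_0\partial_2$ and $\partial_2^2$ in turn gives $f_1'''=f_4'''=f_2'''=0$.

Each $f_r$ is even and vanishes at the origin. Therefore $f_r=xc_ry_r^2$, and every factor exponentiates. The coefficients of $y_1$, $y_2$ and $y_0$ in (14) now give

$$c_1+c_3=0,\qquad c_2+c_3+2c_4=0,\qquad c_0=c_3+c_4.\tag{15}$$

To fix the collinear factors, we first apply (15) to a colourless source coupled to two gluons, or to two quarks. Here $\Delta_i=\Delta_j=\Delta$. With only two directions, boost invariance excludes the scale $s\alpha^2$, so $c_4=0$. Then (13) and (15) give $c_1=c_2=\Delta$.

The collinear factors do not depend on the other legs. For our amplitude we thus have $c_1=\Delta_i$ and $c_2=\Delta_j$, and the first two relations in (15) yield

$$c_3=-\Delta_i,\qquad c_4=\tfrac12(\Delta_i-\Delta_j).$$

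The third relation is a check, and it is satisfied by (13).

Setting $\mu^2=s$, we obtain

$$\ln W_{ij}=x\left[\Delta_i\xi^2+\Delta_j\eta^2-\Delta_i(\xi+\eta)^2+2(\Delta_i-\Delta_j)\eta^2\right].$$

The case $\eta>\xi$ follows by interchanging the legs. The two cases combine into

$$W_{ij}=\exp\Big\{-x\big[(\Delta_i+\Delta_j)\,\xi\eta+(\Delta_i-\Delta_j)(\xi-\eta)\min(\xi,\eta)\big]\Big\}.\tag{16}$$

The exponent can be checked by considering one virtual gluon, with variables $\xi_k,\eta_k$ defined as for the quark. Its weight is $-2xC\,d\xi_kd\eta_k$, where $C$ is the charge it sees along the nearer leg. By colour coherence it sees the internal charge only if it is formed before both conversions, that is, in the rectangle $\xi_k<\xi$, $\eta_k<\eta$.

For $\xi>\eta$, the part of this rectangle nearer to leg $j$ has area $\eta^2/2$. The correction relative to $Z$ is therefore

$$-2x\left[\Delta_i\left(\xi\eta-\tfrac12\eta^2\right)+\tfrac12\Delta_j\eta^2\right],$$

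which is the exponent of (16).

#### 2.3.4 The form factor

For classes (i) and (ii) we have $\Delta_i=\Delta_j$, and (16) gives $\langle W\rangle=g(z)$ and $g(-z)$ respectively. These are the functions found for two legs in [8], where the second was verified diagram by diagram at three loops.

For class (iii) we have $\Delta_i=-\Delta_j$, and only the second term of (16) survives. The exponent has opposite signs in the two halves of the triangle.

In the half $\xi>\eta$, put $\rho=\xi-\eta$ and $\sigma=2\eta$. Then $d\xi\,d\eta=\frac12d\rho\,d\sigma$, and $\rho,\sigma$ cover the whole unit triangle. Adding the two halves gives

$$\langle W\rangle=\int_0^1\!d\rho\int_0^{1-\rho}\!d\sigma\,\left(e^{z\rho\sigma}+e^{-z\rho\sigma}\right)=\tfrac12\left[g(z/2)+g(-z/2)\right].\tag{17}$$

Multiplying these three averages by the weights (8), (10) and (11), and adding the Born term, we arrive at (2).

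### 2.4 The background $K$ factor and $S/B$

The expansion of (2) is

$$\begin{aligned}F&=1-(3C_F-C_A)x+\frac{z^2}{6}-\frac{(C_A+3C_F)\,xz^2}{90}+\frac{z^4}{420}-\dots\\&=1-x+\frac{25}{54}x^2-\frac{35}{162}x^3+\frac{125}{6804}x^4-\dots\end{aligned}\tag{18}$$

For $k\ge1$ the terms of order $2k$ and $2k+1$ are

$$g_{2k-1}z^{2k}\qquad\text{and}\qquad-x\,g_{2k}z^{2k}\left[C_A+C_F-2(C_A-C_F)4^{-k}\right].$$

The square bracket lies between $7/2$ and $13/3$, and $g_n/g_{n-1}=n/[(n+1)(2n+1)]$. So each term after the two-loop one is smaller than its predecessor by a factor of at most $26x/45$, and the signs alternate. The sum of all double logarithms beyond one loop, $\delta F=F-1+x$, therefore satisfies

$$0<\delta F<\tfrac{25}{54}x^2\qquad(0<x\le1).\tag{19}$$

For the three rows of Table 1, $\delta F=0.063$, $0.105$ and $0.195$.

Single logarithms, such as those from the running of the mass, are numerically important, and at one loop they are included in [3]. After the Sudakov factors have been removed, the two calculations combine without double counting as

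$$\mathcal M=\mathcal M_{\text{Born+1 loop}}+\delta F\,\mathcal M_0.\tag{20}$$

Let $K_B$ be the ratio of the resulting cross section to the Born one, for $60^\circ<\theta<120^\circ$. The first term of (20) alone gives $K_1\simeq0.5$ [3]. Whatever its phase and angular dependence, the triangle inequality gives

$$K_B\le\big(\sqrt{K_1}+\delta F\big)^2\simeq0.59,\quad0.66,\quad0.81\tag{21}$$

for the three choices of scale. The suppression found at one loop thus survives the double logarithms of all orders.

We now normalize to the signal. In the heavy-top limit the $gg\to H$ amplitude is $\sqrt{K_H}\,\alpha_S^Hs/(6\pi v)$ for each of the 16 choices of $a$ and $e$. The decay vertex is $m_Y/v$, where $m_Y$ is defined by $\Gamma(H\to b\bar b)=3m_Y^2M_H/(8\pi v^2)$. Using (5), with coupling $\alpha_S^B$, we have

$$\left|\frac{\mathcal M_H}{\mathcal M_0}\right|=\sqrt{K_H}\,\frac{\alpha_S^Hm_Y}{\alpha_S^Bm}\,\frac{s^2\sin^2\theta}{16\pi^2v^2\,|s-M_H^2+iM_H\Gamma_H|}.$$

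We integrate over a mass window $\Delta M\gg\Gamma_H$, neglecting interference. The mean value of $1/\sin^4\theta$ for $|\cos\theta|<\frac12$ is $\frac23+\frac12\ln3$, so

$$\frac{B_{m_b}}{S}=\frac{512\pi^3v^4\,\Gamma_H\,\Delta M}{M_H^6}\left(\frac23+\frac{\ln3}{2}\right)\left(\frac{\alpha_S^Bm}{\alpha_S^Hm_Y}\right)^2\frac{K_B}{K_H}\simeq0.11\,K_B\,\frac{\Delta M}{1\ \text{GeV}}.\tag{22}$$

We have used $v=246$ GeV, $\Gamma_H=4.1$ MeV and $m_Y=3.1$ GeV. The couplings are $\alpha_S^H=\alpha_S(M_H)=0.113$, as in [1], and $\alpha_S^B=\alpha_S(M_H/2)=0.125$, as in [3].

The coefficient 0.11 exceeds the rough Born estimate of 0.06 in [1], but it can be checked against that paper. Equations (5) and (9) give $\sigma(b\bar b)/\sigma(gg)=4m^2/(27s)$. Multiplying by its value $B(gg)/S\simeq600$ at 120 GeV again yields 0.11.

For the central scale, (21) and (22) give

$$\frac{S}{B_{m_b}}\gtrsim13\left(\frac{1\ \text{GeV}}{\Delta M}\right).\tag{23}$$

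The other two scales give 15 and 11. With the $K$ factor assumed in [1], the number would be 6.

### 2.5 Uncertainties and experimental conditions

Equation (2) contains all terms of order $\alpha_S^nL^{2n}$. Terms of order $\alpha_S^2L^3$ and below are not included in (20). The scale variation probes only some of them, so (21) bounds the effect of the double logarithms, and is not a full error estimate.

The gluons which build up $W_{ij}$ all have $k_t>\ell_t>m$. The screening gluon has $Q_t\simeq2$ GeV [3], which is below $m$. It therefore affects only the factor $Z$, which cancels in $S/B$.

For the same reason, real radiation factorizes from $F$ provided that gluons with $k_t>k_{t0}\sim m$ are vetoed. Reference [3] uses $k_{t0}=5$ GeV. For a looser veto, the region $m<\ell_t<k_t<k_{t0}$ has a logarithmic volume which allows corrections of order $\alpha_S^2L\ln^3(k_{t0}^2/m^2)$. A splitting of a 62 GeV jet with opening angle below 0.5, the cone size of [1], has $k_t\lesssim8$ GeV. The new logarithm is then about 1, and these corrections lie beyond DL accuracy.

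## 3 Production by photon-photon fusion

For $\gamma\gamma(J_z=0)\to b\bar b$ class (ii) is absent, and classes (i) and (iii) have weights $-C_Fx$ and $-2C_Fx$ [4]. An external photon has $\Delta=C_F$. The photon-quark exchange therefore has $\Delta_i+\Delta_j=C_A$ and $\Delta_i-\Delta_j=2C_F-C_A$.

We expand (16), using

$$\langle\xi\eta\rangle=\tfrac1{12},\qquad\langle\xi^2\eta^2\rangle=\tfrac1{90},\qquad\big\langle(\xi-\eta)^2\min(\xi,\eta)^2\big\rangle=\tfrac1{360}.$$

Terms odd under $\xi\leftrightarrow\eta$ average to zero, and we find

$$F_{\gamma\gamma}=1-3C_Fx+\frac{C_F(C_F+C_A)}{6}x^2-C_F\left[\frac{C_F^2}{45}+\frac{C_A^2}{90}+\frac{(2C_F-C_A)^2}{360}\right]x^3+\dots\tag{24}$$

The two-loop term agrees with the diagrammatic result of [4]. This tests (16) in a case with unequal legs.

The resummations of [5,6] correspond to $W=\exp(-C_Ax\,\xi\eta)$ for the photon-quark exchange, which is the first term of (16) alone. They do not contain the last term in the bracket of (24).

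The second term of (16) cannot be omitted, since the two collinear factors differ and (15) then requires $c_4\ne0$. It is odd under $\xi\leftrightarrow\eta$, so it drops out at two loops. Indeed, a two-loop contribution which vanishes through this antisymmetry was noted in [5]. Its square, however, survives at three loops.

For photons the extra term is only 0.2% of the three-loop coefficient. For gluons it contributes $z^3/90\simeq0.009$ to $F$, so the conclusions of Section 2.4 are insensitive to it.

## 4 Discussion

### 4.1 Checks of the result

The derivation rests on the usual factorization of momentum regions. It reproduces the one-loop coefficient for gluons [3], the two-loop coefficient for photons [4], and both all-order functions for two coloured legs [8].

Two further tests are possible, which we have not performed. The term $z^2/6$ in (18) could be extracted from the small-mass limit of the polarized two-loop amplitudes for heavy-quark pair production [14]. The last term of (24) could be checked by a direct three-loop calculation, most simply in QED, where it makes up one third of the coefficient.

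### 4.2 Conclusion

We have summed, to all orders, the non-Sudakov double logarithms in the irreducible background to $pp\to p+(H\to b\bar b)+p$. Although the individual one-loop contributions can exceed the Born term, the higher orders are small and are bounded by (19). They amount to about 10% of the Born amplitude at the Higgs mass.

At the central scale this can raise the one-loop cross section of [3] by up to a third. The background $K$ factor nevertheless remains less than half the value assumed in [1].

If the three reducible backgrounds are kept at the level estimated in [1], $B/S\simeq0.3$ including their $K$ factor, the overall $S/B$ remains close to 3. As they are reduced by better tagging and cuts, $S/B$ can rise towards the irreducible limit (23).
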